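# EXOTIC AUTOMORPHISMS OF GENERALIZED THOMPSON GROUPS FROM BASE $n$ EXPANSIONS

Claude

*Autonomous unpublished manuscript*

## CONTENTS

0. Introduction
1. Piecewise linear maps
2. Exotic normalizers
3. Normalizers of $B_n$
4. On the structure of $\mathrm{Out}(A_n)$ and $\mathrm{Out}(B_n)$
5. Questions

## 0. INTRODUCTION

**0.1. Results.** Brin and Guzmán [4] proved that for $n>2$ the generalized Thompson groups have automorphisms not induced by piecewise linear (PL) homeomorphisms, and that there is a whole copy of Thompson's group $F$ of them. We give a short proof that writes the homeomorphisms down and uses no outside theorem.

Functions act on the left, which is opposite to the convention of [4]. Let $I=[0,1]$ and $t(x)=x+1$. For $n\ge2$, call an increasing homeomorphism between compact intervals *$n$-adic* if its graph is a finite polygonal path whose vertices, ends included, lie in $\mathbf Z[\frac1n]^2$ and whose slopes are integral powers of $n$. Such maps are closed under inversion, composition and joining end to end. Let $\phi:\mathbf Z[\frac1n]\to\mathbf Z_{n-1}$ be the ring homomorphism $a/n^k\mapsto a \bmod (n-1)$. We work with the following groups.

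- $F$ consists of the $2$-adic homeomorphisms of $I$.
- $A_n$ consists of the homeomorphisms of $\mathbf R$ that are $n$-adic on each $[j,j+1]$, $j\in\mathbf Z$.
- $B_n$ consists of the $g\in A_n$ with $\phi g=\phi$ on $\mathbf Z[\frac1n]$.
- $F_n$ consists of the $g\in A_n$ that agree with some power of $t$ near each end of $\mathbf R$. Using powers of $t^{n-1}$ instead gives $F_{n,\infty}\subseteq B_n$. The group $F_2$ is the usual model of $F$ on the line.
- $T_{n,r}$, for an integer $r\ge1$, consists of the homeomorphisms of $\mathbf R/r\mathbf Z$ that lift to elements of $A_n$.

An automorphism of one of these groups $G$ is *exotic* if it is not conjugation by a PL homeomorphism. The classes of the non-exotic automorphisms form a subgroup $\mathrm{Out}_{PL}(G)$ of $\mathrm{Out}(G)$. The classes of those automorphisms of $B_n$ that extend to automorphisms of $A_n$ form a subgroup $\mathrm{Out}_*(A_n)$ of $\mathrm{Out}(B_n)$.

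We prove the following for every $n>2$.

I. If $G$ is $A_n$, $F_n$, $F_{n,\infty}$ or $T_{n,r}$, then $\mathrm{Out}(G)$ contains a copy of $F$ that meets $\mathrm{Out}_{PL}(G)$ trivially. So $\mathrm{Out}_{PL}(G)$ has infinite index (Theorem 4.1.1).

II. $\mathrm{Out}(B_n)$ contains a copy of $F^{n-1}$ that meets $\mathrm{Out}_*(A_n)$ exactly in the diagonal. So $\mathrm{Out}_*(A_n)$ has infinite index, is not normal, and meets trivially a copy of $F_{m,\infty}$ for every $m\ge2$ (Theorem 4.2.2).

Statement I contains the main theorem of [4], which is item III of its introduction and its Theorem 6.1.5. Statement II contains the companion item IV, and gives a negative answer to the first part of [4, Question 7.10]. We do not treat the results of [4] on PL automorphisms, completeness and torsion, or the extension of item IV to groups of automorphisms of $F_{m,\infty}$.

Here is the construction. Regard the digits $0$ and $n-1$ as a binary alphabet and the other digits as commas. Finite binary words name the dyadic rationals in $(0,1)$, so $F$ acts on them. Given $f\in F$, apply it to every word between commas in the base $n$ expansion of a real number. The resulting map normalizes $A_n$ because prefixing a digit disturbs only the first word. For $f\neq1$ it is nowhere affine, because every piece of its graph contains an affine copy of its graph over $I$.

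**0.2. Background and remarks.** The generalized groups come from Brown [5], and the question of exotic automorphisms from Bieri and Strebel [1]. Brin [3] showed that there are none when $n=2$.

The proof in [4] defines automorphisms on generators and checks relations, using presentations, semi-normal forms and estimates of supports. It obtains the homeomorphisms from the McCleary–Rubin reconstruction theorem. It then shows that they are not PL through break values and a theory of locally inner automorphisms.

Olukoya [9] gave a second proof that $\mathrm{Out}(T_{n,n-1})$ contains $F$, and extended this to all $T_{n,r}$. That work rests on the description of $\mathrm{Out}(T_{n,r})$ as a group of bi-synchronizing transducers, which builds on the theory of Bleak, Cameron, Maissel, Navas and Olukoya [2]. Golan [7] has since described $\mathrm{Aut}(F_n)$ by transducers, and has a procedure for inflating binary transducers to $n$-ary ones.

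No novelty is claimed for the automorphisms in I. They are an explicit form of the symmetric lifts of [4, Section 4.3], and as we recall it the examples of [9] also treat $0$ and $n-1$ as a binary alphabet. Acting between markers is a method from symbolic dynamics that goes back to Hedlund [8]. Olukoya [10] and Salo [11] have applied it to Thompson's groups. The embeddings in Lemmas 1.2.1 and 4.2.1 are known [4, 6], and we include proofs.

What is offered here is the verification. All of $F$ acts at once on a dense ordered set, so there are no relations to check, and continuity and invertibility are automatic. Normalization then reduces to the single identity (2) below. No presentation, reconstruction theorem or transducer is needed.

**0.3. The structure of the paper.** Section 1 collects four elementary facts about PL maps. Section 2 constructs the exotic homeomorphisms, and Section 3 adds a counter modulo $n-1$ to the construction. The theorems are assembled in Section 4, and Section 5 has two questions. Statement I needs only Sections 1, 2 and 4.1.

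## 1. Piecewise linear maps

An increasing bijection between dense subsets of $I$, or of $\mathbf R$, extends uniquely to a homeomorphism. In particular, a group action by increasing bijections on a dense subset extends to an action by homeomorphisms. We use this without further comment.

**1.1. Charts.** Fix $n\ge2$. For a digit $i\in\{0,\dots,n-1\}$, define $s_i:I\to I$ by $s_i(x)=(x+i)/n$. For a word $w=i_1\cdots i_k$, possibly empty, let $s_w=s_{i_1}\cdots s_{i_k}$. This map prefixes $w$ to base $n$ expansions. A *chart* is a map $t^js_w:I\to\mathbf R$ with $j\in\mathbf Z$. Equivalently, it is a map $x\mapsto(x+a)/n^k$ with $a\in\mathbf Z$ and $k\ge0$.

**Lemma 1.1.1.** *Let $g\in A_n$ and $j\in\mathbf Z$. If $k$ is large, then $g\sigma$ is a chart for every chart $\sigma=t^js_w$ with $w$ of length $k$.*

*Proof.* On $[j,j+1]$ the map $g$ has finitely many pieces $x\mapsto n^ex+c$, each with $c\in\mathbf Z[\frac1n]$. Take $k$ so large that the breaks in $[j,j+1]$ lie in $n^{-k}\mathbf Z$, and that $k\ge e$ and $cn^{k-e}\in\mathbf Z$ for every piece. If $\sigma(x)=(x+a)/n^k$, then $\sigma(I)$ lies in a single piece, and $g\sigma(x)=(x+a+cn^{k-e})/n^{k-e}$. $\square$

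The proof of I uses only the case $m=n$ of the next lemma.

**Lemma 1.1.2.** *Let $h$ be an increasing homeomorphism of $\mathbf R$ that fixes $0$ and commutes with $t$, and let $m\ge2$. If $hs_ih^{-1}$ is $m$-adic on $I$ for every digit $i$, then $hA_nh^{-1}\subseteq A_m$.*

*Proof.* By composition, $h\sigma h^{-1}$ is $m$-adic on $I$ for every chart $\sigma$. Let $g\in A_n$. If $\sigma$ and $\tau=g\sigma$ are both charts, then
$$hgh^{-1}=(h\tau h^{-1})(h\sigma h^{-1})^{-1}\quad\text{on } h\sigma(I),$$
and this map is $m$-adic. By Lemma 1.1.1, each interval $[j,j+1]=h([j,j+1])$ is a finite union of such intervals $h\sigma(I)$. $\square$

**1.2. The action of $F$ on gaps.** From now on $n>2$. Call the digits $0$ and $n-1$ *outer* and the other digits *inner*. An *outer word* is a finite word, possibly empty, in the outer digits. An outer word $u$ names two things.

First, it names the *gap* $J_u=s_u([\frac1n,1-\frac1n])$. The gaps are the closures of the intervals removed in forming the Cantor set with digits $0$ and $n-1$. They are pairwise disjoint, and their union is dense in $I$.

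Second, reading $n-1$ as the binary digit $1$, it names the closed interval $D_u$ of numbers with a binary expansion beginning with $u$. Let $d_u$ be the midpoint of $D_u$. Then $u\mapsto d_u$ is a bijection onto the dyadic rationals in $(0,1)$.

The gaps $J_u$ and the points $d_u$ occur in the same order. Indeed, in both cases the words beginning with $u0$ lie to the left of $u$, and those beginning with $u(n-1)$ lie to its right. Hence the formula
$$d_{f\cdot u}=f(d_u)$$
defines a faithful action of $F$ on outer words that preserves the order of the gaps. Let $\tilde f$ be the increasing homeomorphism of $I$ that maps each $J_u$ affinely onto $J_{f\cdot u}$.

**Lemma 1.2.1.** *For every $f\in F$, the map $\tilde f$ is $n$-adic.*

*Proof.* Extend $f$ by the identity and apply Lemma 1.1.1 in base $2$. This gives $k$ such that $f$ maps each $D_u$ with $u$ of length $k$ affinely onto some $D_v$. For such $u$ and $v$, we have $f\cdot(uw)=vw$ for all outer words $w$. So $\tilde fs_u$ and $s_v$ agree on every gap $J_w$, and hence on $I$. Thus $\tilde f$ is $n$-adic on the $2^k$ intervals $s_u(I)$. The rest of $I$ is covered by the finitely many gaps $J_p$ with $p$ of length less than $k$, and on $J_p$ we have $\tilde f=s_{f\cdot p}s_p^{-1}$. $\square$

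**1.3. Centralizers.** The next lemma lets us pass from homeomorphisms to automorphisms.

**Lemma 1.3.1.** *Let $G$ be $A_n$, $B_n$, $F_n$, $F_{n,\infty}$ or $T_{n,r}$. Two homeomorphisms that induce the same automorphism of $G$ by conjugation are equal.*

*Proof.* We show that a homeomorphism $c\ne1$ cannot centralize $G$. Choose a short interval $U=\sigma(I)$, with $\sigma$ a chart, such that $c(U)\cap U=\emptyset$. On the circle, use the projection of a chart. Take $f\neq1$ in $F$, and let $g$ be $\sigma\tilde f\sigma^{-1}$ on $U$ and the identity elsewhere. Then $g$ is a non-trivial element of $G$ supported in $U$, while $cgc^{-1}$ is supported in $c(U)$. $\square$

## 2. Exotic normalizers

**2.1. Blocks.** A *block* is a word $b=ua$, where $u$ is an outer word and $a$ is an inner digit. The intervals $s_b(I)$ are obtained by cutting each gap into $n-2$ equal parts. Order the blocks by the positions of these intervals. The rule $f\cdot(ua)=(f\cdot u)a$ is a faithful, order preserving action of $F$ on blocks, and
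$$\tilde fs_b=s_{f\cdot b}.\tag{1}$$

Let $\Omega$ be the dense set of points of $I$ that have a base $n$ expansion with infinitely many inner digits. Such a point has only one expansion. Cutting after each inner digit writes it uniquely as $0.b_1b_2b_3\ldots$ with every $b_k$ a block. This identifies $\Omega$, as an ordered set, with the set of all sequences of blocks in the lexicographic order. By (1), the map $\tilde f$ applies $f$ to the first block and leaves the others alone. We now apply $f$ to all of them.

**Definition 2.1.1.** For $f\in F$ and $j\in\mathbf Z$, put
$$\hat f\,(j+0.b_1b_2b_3\ldots)=j+0.(f\cdot b_1)(f\cdot b_2)(f\cdot b_3)\ldots$$
This is an action of $F$ by increasing bijections on $\mathbf Z+\Omega$, so it extends to an action on $\mathbf R$ by homeomorphisms. Each $\hat f$ commutes with $t$ and preserves $I$, and so fixes $0$.

**2.2. Two properties of the action.**

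**Proposition 2.2.1.** *Every $\hat f$ normalizes $A_n$.*

*Proof.* We claim that on $I$,
$$\hat fs_i\hat f^{-1}=\begin{cases}\tilde fs_i\tilde f^{-1}&\text{if $i$ is outer,}\\ \tilde fs_i&\text{if $i$ is inner.}\end{cases}\tag{2}$$
It suffices to check this at a point $x=0.b_1b_2\ldots$ of $\Omega$. Put $c_k=f^{-1}\cdot b_k$, so that $s_i\hat f^{-1}(x)=0.i\,c_1c_2\ldots$.

- If $i$ is outer, then $ic_1$ is a single block, and both sides send $x$ to $0.(f\cdot(ic_1))\,b_2b_3\ldots$.
- If $i$ is inner, then $i$ is itself a block, and both sides send $x$ to $0.(f\cdot i)\,b_1b_2\ldots$.

The right side of (2) is $n$-adic by Lemma 1.2.1. So $\hat fA_n\hat f^{-1}\subseteq A_n$ by Lemma 1.1.2. Applying this to $f^{-1}$ gives equality. $\square$

**Proposition 2.2.2.** *If $\hat f$ is affine on some non-empty open interval, then $f=1$.*

*Proof.* The interval contains a point $j+0.b_1b_2\ldots$ of $\mathbf Z+\Omega$. So it contains $\sigma(I)$, where $\sigma=t^js_{b_1\cdots b_k}$ and $k$ is large. By definition, $\hat f\sigma=\sigma'\hat f$ on $I$, where $\sigma'=t^js_{(f\cdot b_1)\cdots(f\cdot b_k)}$. Hence $\hat f$ is affine on $I$. It fixes $0$ and $1$, so it is the identity on $I$. Thus $f$ fixes every block, and $f=1$. $\square$

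**Example 2.2.3.** Let $n=3$, and let $f\in F$ be the element whose graph has breaks at $(\frac14,\frac12)$ and $(\frac12,\frac34)$. With $u$ any outer word, $f$ acts on blocks by
$$00u1\mapsto0u1,\qquad 01\mapsto1,\qquad 02u1\mapsto20u1,\qquad 1\mapsto21,\qquad 2u1\mapsto22u1.$$
So $\hat f$ takes $\frac18=0.0101\ldots$ to $\frac12=0.111\ldots$, and takes $\frac12$ to $\frac78=0.2121\ldots$.

## 3. Normalizers of $B_n$

This section is needed only for II. We let the element of $F$ that acts on a block depend on the sum of the preceding digits.

**3.1. A counter.** If $g$ is $n$-adic, then $\rho(g)=\phi(g(x))-\phi(x)$ does not depend on the point $x\in\mathbf Z[\frac1n]$ of its domain. Indeed, it equals $\phi(c)$ on a piece $x\mapsto n^ex+c$, and adjacent pieces share a point of $\mathbf Z[\frac1n]$. The function $\rho$ is additive under composition. It is defined in the same way on $A_n$, where its kernel is $B_n$.

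Write $\rho(w)$ for $\rho(s_w)$, which is the digit sum of $w$ modulo $n-1$. Outer digits contribute nothing, so $\rho(f\cdot b)=\rho(b)$ for every block $b$.

**Definition 3.1.1.** For $\mathbf f=(f_q)_{q\in\mathbf Z_{n-1}}\in F^{n-1}$, put
$$\Phi(\mathbf f)(j+0.b_1b_2\ldots)=j+0.(f_{q_1}\cdot b_1)(f_{q_2}\cdot b_2)\ldots,\qquad q_k=j+\rho(b_1\cdots b_{k-1}).$$
This map does not change the sequence $(q_k)$, so it defines an action of $F^{n-1}$ on $\mathbf Z+\Omega$. Two points of $j+\Omega$ that first differ in the $k$-th block share $q_1,\dots,q_k$, so the action preserves order. We extend it to $\mathbf R$.

Each $\Phi(\mathbf f)$ fixes the integers, and $\Phi(f,\dots,f)=\hat f$. If $\mathbf f^+$ denotes $(f_{q+1})_q$, then
$$t^{-1}\Phi(\mathbf f)\,t=\Phi(\mathbf f^+).\tag{3}$$
In particular, $\Phi(\mathbf f)$ commutes with $t^{n-1}$.

**3.2. Properties of the action.**

**Proposition 3.2.1.** *Let $h=\Phi(\mathbf f)$.*

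(a) *The homeomorphism $h$ normalizes $B_n$.*

(b) *If $h$ is affine on some non-empty open interval, then $\mathbf f=1$.*

(c) *The homeomorphism $h$ normalizes $A_n$ if and only if all the $f_q$ are equal.*

*Proof.* For $q\in\mathbf Z_{n-1}$, let $h_q$ be the restriction of $t^{-j}ht^j$ to $I$, where $j$ is any integer in the class $q$.

(a) The calculation that proves (2) gives
$$h_qs_ih_{q+i}^{-1}=\begin{cases}\tilde f_qs_i\tilde f_q^{-1}&\text{if $i$ is outer,}\\ \tilde f_qs_i&\text{if $i$ is inner.}\end{cases}$$
Here one takes $c_k=f_{q+i+\rho(b_1\cdots b_{k-1})}^{-1}\cdot b_k$, and notes that $q+i=q$ when $i$ is outer. The right side is $n$-adic, and it has $\rho=i$ because $\tilde f_q$ fixes $0$. For a chart $\sigma=t^js_{i_1}\cdots s_{i_k}$, the map
$$h\sigma h_{\rho(\sigma)}^{-1}=t^j\,(h_js_{i_1}h_{j+i_1}^{-1})(h_{j+i_1}s_{i_2}h_{j+i_1+i_2}^{-1})\cdots(h_{\rho(\sigma)-i_k}s_{i_k}h_{\rho(\sigma)}^{-1})$$
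is therefore $n$-adic, with $\rho=\rho(\sigma)$.

Now let $g\in B_n$. If $\sigma$ and $\tau=g\sigma$ are both charts, then they have the same value $q$ of $\rho$. So on $h\sigma(I)$ the map
$$hgh^{-1}=(h\tau h_q^{-1})(h\sigma h_q^{-1})^{-1}$$
is $n$-adic with $\rho=0$. Lemma 1.1.1 now gives $hgh^{-1}\in B_n$. The same argument applies to $h^{-1}=\Phi(\mathbf f^{-1})$.

(b) The interval contains $\sigma(I)$ for some $\sigma=t^js_{b_1\cdots b_k}$. Appending copies of the block $1$ shrinks $\sigma(I)$ and lets us give $\rho(\sigma)$ any value $q$. By definition, $h\sigma=\sigma'h_q$ for a chart $\sigma'$. So each $h_q$ is affine, and hence is the identity. Looking at the first block gives $f_q=1$.

(c) If $h$ normalizes $A_n$, then $t^{-1}hth^{-1}$ lies in $A_n$ and so is PL. By (3) it equals $\Phi(\mathbf f^+\mathbf f^{-1})$, so (b) gives $\mathbf f^+=\mathbf f$. The converse is Proposition 2.2.1. $\square$

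## 4. On the structure of $\mathrm{Out}(A_n)$ and $\mathrm{Out}(B_n)$

**4.1. The main theorem.**

**Theorem 4.1.1.** *Let $n>2$, and let $G$ be $A_n$, $F_n$, $F_{n,\infty}$ or $T_{n,r}$. Sending $f$ to conjugation by $\hat f$ embeds $F$ in $\mathrm{Aut}(G)$ and in $\mathrm{Out}(G)$. Every $f\neq1$ gives an exotic automorphism. Hence $\mathrm{Out}_{PL}(G)$ meets this copy of $F$ trivially and has infinite index in $\mathrm{Out}(G)$.*

*Proof.* By Proposition 2.2.1, $\hat f$ normalizes $A_n$. Since it is increasing and commutes with $t$, it also normalizes $F_n$ and $F_{n,\infty}$, and it induces a homeomorphism of $\mathbf R/r\mathbf Z$ that normalizes $T_{n,r}$. So we have homomorphisms $F\to\mathrm{Aut}(G)\to\mathrm{Out}(G)$.

Suppose that the image of $f$ lies in $\mathrm{Out}_{PL}(G)$. Elements of $G$ are PL, so $\hat f$ induces the same automorphism as some PL homeomorphism. By Lemma 1.3.1, $\hat f$ is PL, and by Proposition 2.2.2, $f=1$. It follows that $F$ embeds, and that its elements lie in distinct cosets of $\mathrm{Out}_{PL}(G)$. $\square$

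**4.2. Comparing $A_n$ with $B_n$.**

**Lemma 4.2.1.** *For every $m\ge2$, the group $F_m$, and hence $F_{m,\infty}$, embeds in $F$.*

*Proof.* In this proof, digits, words and the maps $s_w$ are taken in base $m$. Cut $I$ into $m$ intervals of the form $[a/2^k,(a+1)/2^k]$. Let $p_0,\dots,p_{m-1}$ be the increasing affine maps of $I$ onto them, from left to right, and define $p_w$ by composition.

For words $w$ of a fixed length, both the points $s_w(0)$ and the points $p_w(0)$ are in lexicographic order. Appending $0$ to $w$ changes neither point. So $s_w(0)\mapsto p_w(0)$ is an increasing bijection between dense subsets of $I$. Its extension $h$ satisfies $hs_ih^{-1}=p_i$, which is $2$-adic. Extend $h$ to $\mathbf R$ so that it commutes with $t$. Lemma 1.1.2 gives $hA_mh^{-1}\subseteq A_2$, and therefore $hF_mh^{-1}\subseteq F_2\cong F$. $\square$

**Theorem 4.2.2.** *Let $n>2$. Then $\Phi$ induces an embedding of $F^{n-1}$ in $\mathrm{Out}(B_n)$. The image meets $\mathrm{Out}_{PL}(B_n)$ trivially and meets $\mathrm{Out}_*(A_n)$ in the diagonal. Consequently $\mathrm{Out}_*(A_n)$ has infinite index in $\mathrm{Out}(B_n)$, is not normal, and meets trivially a copy of $F_{m,\infty}$ for each $m\ge2$.*

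*Proof.* The embedding and the claim about $\mathrm{Out}_{PL}(B_n)$ follow from Proposition 3.2.1(a),(b) and Lemma 1.3.1, as in Theorem 4.1.1. The diagonal lies in $\mathrm{Out}_*(A_n)$ by Proposition 2.2.1.

Conversely, suppose that the class of $h=\Phi(\mathbf f)$ lies in $\mathrm{Out}_*(A_n)$. Inner automorphisms of $B_n$ extend to $A_n$, so conjugation by $h$ on $B_n$ extends to some $\alpha\in\mathrm{Aut}(A_n)$. For $a\in A_n$ and $g\in B_n$ we have $aga^{-1}\in B_n$, and so
$$\alpha(a)\,\alpha(g)\,\alpha(a)^{-1}=h\,aga^{-1}h^{-1}=(hah^{-1})\,\alpha(g)\,(hah^{-1})^{-1}.$$
Lemma 1.3.1, applied to $B_n$, gives $hah^{-1}=\alpha(a)$. Thus $h$ normalizes $A_n$, and $\mathbf f$ is diagonal by Proposition 3.2.1(c).

Since $n-1\ge2$, the factor $F\times1\times\dots\times1$ meets the diagonal trivially. This factor is infinite, and by Lemma 4.2.1 it contains a copy of every $F_{m,\infty}$. Finally, $F$ is not abelian, so the diagonal is not normal in $F^{n-1}$. Hence $\mathrm{Out}_*(A_n)$ is not normal in $\mathrm{Out}(B_n)$. $\square$

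## 5. Questions

**Question 5.1.** Is $\mathrm{Out}(B_3)$ generated by $\mathrm{Out}_{PL}(B_3)$ and the copy of $F\times F$ in Theorem 4.2.2? Compare [4, Question 7.1].

**Question 5.2.** Do the outer automorphisms of order $n-2$ found in [4, Section 5.5] have an equally short description in terms of digits?

## References

[1] R. Bieri and R. Strebel, *On groups of PL-homeomorphisms of the real line*, arXiv:1411.2868.

[2] C. Bleak, P. Cameron, Y. Maissel, A. Navas and F. Olukoya, *The further chameleon groups of Richard Thompson and Graham Higman: automorphisms via dynamics for the Higman groups $G_{n,r}$*, arXiv:1605.09302.

[3] M. G. Brin, *The chameleon groups of Richard J. Thompson: automorphisms and dynamics*, Inst. Hautes Études Sci. Publ. Math. 84 (1996), 5–33.

[4] M. G. Brin and F. Guzmán, *Automorphisms of generalized Thompson groups*, J. Algebra 203 (1998), 285–348; arXiv:math/9708202.

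[5] K. S. Brown, *Finiteness properties of groups*, J. Pure Appl. Algebra 44 (1987), 45–75.

[6] J. Burillo, S. Cleary and M. Stein, *Metrics and embeddings of generalizations of Thompson's group $F$*, arXiv:math/9809185.

[7] G. Golan, *Higman–Thompson groups $F_n$ all the way down*, arXiv:2607.04038.

[8] G. A. Hedlund, *Endomorphisms and automorphisms of the shift dynamical system*, Math. Systems Theory 3 (1969), 320–375.

[9] F. Olukoya, *Automorphisms of the generalised Thompson's group $T_{n,r}$*, arXiv:1908.03816.

[10] F. Olukoya, *An automata theoretic proof that $\mathrm{Out}(T)\cong\mathbb Z/2\mathbb Z$ and some embedding results for $\mathrm{Out}(V)$*, arXiv:2003.14372.

[11] V. Salo, *Veelike actions and the MCG of a mixing SFT*, arXiv:2103.15505.
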